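\documentclass[10pt,reqno,oneside]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{rem}[theo]{Remark}
\renewcommand{\d}{\mathrm{d}}
\newcommand{\im}{\mathrm{i}}
\newcommand{\OR}{\mathrm{OR}}
\newcommand{\THR}{\mathrm{THR}}
\newcommand{\MOD}{\mathrm{MOD}}
\DeclareMathOperator{\arcosh}{arcosh}
\DeclareMathOperator{\artanh}{artanh}
\DeclareMathOperator{\ad}{ad}

\begin{document}

\title[The approximate degree of symmetric Boolean functions]{Transition asymptotics for the approximate degree of symmetric Boolean functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the $\varepsilon$-approximate degree of every symmetric Boolean function of $n$ variables up to a factor $1+o(1)$, uniformly as $n\to\infty$ and $\varepsilon\downarrow0$ at any relative speed. The general results of Paturi, Sherstov and de Wolf give this degree up to a constant factor. The asymptotics are expressed through two elementary rate functions. One depends on the highest frequency of a periodic pattern which the function follows on the middle Hamming weights, the other on the place where it leaves that pattern. As applications we obtain the leading constants for the OR, threshold and modular functions, and the exact error exponent in approximate inclusion-exclusion.
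\end{abstract}

\maketitle

\section{Introduction and statement of results}

The $\varepsilon$-approximate degree of a Boolean function is the least degree of a real polynomial which differs from it by at most $\varepsilon$ at every point of $\{0,1\}^n$. It yields lower bounds for quantum algorithms \cite{BBCMW}, and it measures how well a truncated inclusion-exclusion formula can perform \cite{LN,S1}; see \cite{BT} for a survey. The basic examples are the symmetric functions. Such a function depends only on the Hamming weight of its argument, so we identify it with a map $f:\{0,1,\ldots,n\}\to\{0,1\}$. By symmetrization \cite{MP}, its approximate degree is
\begin{equation}\label{def}
\deg_\varepsilon(f)=\min\{d:\ E_d(f)\le\varepsilon\},\qquad E_d(f)=\min_{\deg q\le d}\ \max_{x\in\{0,\ldots,n\}}|f(x)-q(x)|,
\end{equation}
where $q$ runs over real polynomials in one variable. We use the notation $E_d$ for all real $d\ge0$ and all real functions on $\{0,\ldots,n\}$; it is a seminorm. Our running examples are
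\begin{equation*}
\THR_t(x)=\mathbf 1\{x\ge t\},\qquad \OR=\THR_1,\qquad \MOD_m(x)=\mathbf 1\{m\ \text{divides}\ x\}.
\end{equation*}

Let $f$ be non-constant, and let $t$ be the least integer such that $f$ is constant for $t\le x\le n-t$. Three regimes have been studied.
\begin{enumerate}
\item[(A)] If $\varepsilon\in(0,\frac12)$ is fixed, then $\deg_\varepsilon(f)=\Theta(\sqrt{nt}\,)$. This is due to Nisan and Szegedy \cite{NS} for $\OR$ and to Paturi \cite{P} in general.
\item[(B)] If $2^{-n}\le\varepsilon\le\frac13$, then
\begin{equation}\label{known}
\deg_\varepsilon(f)=\Theta\Big(\sqrt{nt}+\sqrt{n\ln(1/\varepsilon)}\Big).
\end{equation}
\item[(C)] If $\varepsilon=0$, then $\deg_0(f)=n-o(n)$, by von zur Gathen and Roche \cite{GR}.
\end{enumerate}

\begin{rem}
For $\OR$, estimate \eqref{known} was obtained up to logarithmic factors by Kahn, Linial and Samorodnitsky \cite{KLS}, and in full by Buhrman, Cleve, de Wolf and Zalka \cite{BCWZ}. For general $f$ the corresponding results are due to Sherstov \cite{S1} and de Wolf \cite{W}. Explicit approximating polynomials are constructed in \cite{S2}. Bogdanov, Mande, Thaler and Williamson \cite{BMTW} bound $E_d(\OR)$ from below by a binomial tail. Our results show that the exponent in their bound is the true one.
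\end{rem}

The constants in (A) and (B) are not specified, and to our knowledge the leading term of $\deg_\varepsilon(f)$ in (B) has remained open. We find it for all $f$ as $\varepsilon\downarrow0$, and so describe the passage from (A) through (B) to (C). Two special cases are as follows.

\begin{cor}\label{first}
Let $n\to\infty$ and $\varepsilon\downarrow0$ with $\ln(1/\varepsilon)=o(n)$. Then, for fixed $m\ge2$,
\begin{equation*}
\deg_\varepsilon(\OR)\sim\sqrt{2n\ln(1/\varepsilon)},\qquad
\deg_\varepsilon(\MOD_m)\sim\begin{cases}n\cos\frac{\pi}{2m},&m\ \text{odd},\\ n,&m\ \text{even}.\end{cases}
\end{equation*}
\end{cor}

The second formula shows that $t$ and $\varepsilon$ do not determine the leading term. The missing parameter is a frequency.

\subsection{Statement of results for the degree}
Throughout we write
\begin{equation*}
N=n+1,\qquad v=-\ln\varepsilon .
\end{equation*}
The \emph{extent} $t(h)$ of a function $h$ on $\{0,\ldots,n\}$ is the least integer $t\ge0$ such that $h(x)=0$ for $t\le x\le n-t$. A \emph{pattern} is a periodic sequence $g:\mathbb Z\to\{0,1\}$. It is a finite linear combination of exponentials $e^{\im\theta x}$ with $\theta\in(-\pi,\pi]$, and $\omega(g)\in[0,\pi]$ denotes the largest $|\theta|$ which occurs.

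For $0<d\le N$ introduce the turning point
\begin{equation}\label{turn}
y_d=\tfrac12\Big(N-\sqrt{N^2-d^2}\Big),\qquad 4y_d(N-y_d)=d^2,\qquad \frac{d^2}{4N}\le y_d\le\frac{d^2}{2N},
\end{equation}
and the two rate functions
\begin{equation}\label{rates}
\Phi(t,d)=\int_t^{y_d}2\arcosh\frac{d}{2\sqrt{y(N-y)}}\,\d y,\qquad
\Psi(\omega,d)=\int_{\omega/2}^{\arcsin(d/N)}\sqrt{\frac{d^2}{\sin^2\varphi}-N^2}\ \d\varphi .
\end{equation}
We set $\Phi=0$ if $t\ge y_d$, and $\Psi=0$ if $d\le N\sin\frac\omega2$. Both integrals are elementary, see Appendix \ref{appb}. For non-constant $f$ put
\begin{equation}\label{I}
I(f,d)=\sup_g\ \min\big\{\Phi\big(t(f-g),d\big),\ \Psi\big(\omega(g),d\big)\big\}.
\end{equation}
The supremum is over all patterns. The first entry of the minimum is omitted if $f=g$ on $\{0,\ldots,n\}$, and the second is omitted if $g$ is constant. For $d\le\delta N$ with $\delta<1$, only finitely many patterns can give a non-zero value, and their list depends on $\delta$ alone (Lemma \ref{szego}). Hence $I(f,\cdot)$ is continuous and non-decreasing on $(0,N)$ and vanishes near $0$. Finally, let
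\begin{equation}\label{D}
D(f,v)=\min\Big(\{d\in(0,N):\ I(f,d)\ge v\}\cup\{N\}\Big).
\end{equation}
Our main result is the following.

\begin{theo}\label{main}
For any $\eta>0$ there exist positive constants $n_0=n_0(\eta)$ and $v_0=v_0(\eta)$ such that
\begin{equation*}
(1-\eta)D(f,v)\le\deg_\varepsilon(f)\le(1+\eta)D(f,v)\qquad\forall\,n\ge n_0,\ \ v\ge v_0,
\end{equation*}
for every non-constant $f:\{0,\ldots,n\}\to\{0,1\}$.
\end{theo}

No relation between $n$ and $v$ is required. Letting $v\to\infty$ first, we recover (C). For thresholds only the pattern $g\equiv1$ matters, and the two terms in \eqref{known} combine as follows.

\begin{cor}\label{thr}
Let $n,v\to\infty$ and $1\le t\le\frac N2$. If $v=o(t)$, then
\begin{equation*}
\deg_\varepsilon(\THR_t)\sim2\sqrt{t(n-t)}.
\end{equation*}
If $t+v=o(n)$, then
\begin{equation*}
\deg_\varepsilon(\THR_t)\sim2\sqrt{nt}\,\cosh\vartheta,\qquad\text{where}\quad\sinh2\vartheta-2\vartheta=\frac vt .
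\end{equation*}
\end{cor}

\begin{rem}
Theorem \ref{main} does not give the leading constant at a prescribed error such as $\varepsilon=\frac13$. For fixed small $\varepsilon$ it gives that constant up to a factor which tends to $1$ as $\varepsilon\downarrow0$.
\end{rem}

\subsection{Statement of results for the error}
When the degree is given, the natural scale of $-\ln E_d(f)$ is
\begin{equation*}
\varkappa=\frac{d^2}{N}.
\end{equation*}
On this scale $I(f,d)$ is the exact error exponent.

\begin{theo}\label{err}
For any $\delta\in(0,1)$ and $\eta>0$ there exist positive constants $n_0=n_0(\delta,\eta)$ and $C=C(\delta,\eta)$ such that
\begin{equation*}
\big|\ln E_d(f)+I(f,d)\big|\le\eta\varkappa+C\qquad\forall\,n\ge n_0,\ \ 0<d\le\delta N,
\end{equation*}
for every non-constant $f:\{0,\ldots,n\}\to\{0,1\}$.
\end{theo}

For thresholds the error can be located within a polynomial factor, all the way up to $d=n-1$.

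\begin{theo}\label{poly}
There is an absolute constant $c>0$ such that, for all integers $0<d<n$ and $1\le t\le y_d$,
\begin{equation*}
cN^{-4}e^{-\Phi(t,d)}\le E_d(\THR_t)\le Ne^{-\Phi(t,d)} .
\end{equation*}
\end{theo}

\subsection{Further applications and outline of paper}
Consider two families of $n$ events in which all corresponding intersections of at most $d$ events have equal probabilities. Let $\Delta(n,d)$ be the largest possible difference between the probabilities of the two unions. Estimating $\Delta(n,d)$ is the additive form of the approximate inclusion-exclusion problem \cite{LN,KLS}, and \eqref{known} gives $\Delta(n,d)=e^{-\Theta(d^2/n)}$ for $\sqrt n\ll d<n$.

\begin{cor}\label{ie}
If $d<n$ is an integer and $d/\sqrt n\to\infty$, then
\begin{equation*}
-\ln\Delta(n,d)\sim\frac{N+d}2\ln\Big(1+\frac dN\Big)+\frac{N-d}2\ln\Big(1-\frac dN\Big).
\end{equation*}
In particular $-\ln\Delta(n,d)\sim d^2/(2n)$ if also $d=o(n)$.
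\end{cor}

After the preliminaries in Section \ref{prelim}, the proof of Theorem \ref{main} has three steps.
\begin{enumerate}
\item In Section \ref{ends} we show that a $\{0,\pm1\}$-valued function of extent $t\le y_d$ has error exponent $\Phi(t,d)$, whatever its values are. A polynomial multiplier of negligible degree excludes cancellation between these values.
\item In Section \ref{periodic} we show that a pattern $g$ has error exponent $\Psi(\omega(g),d)$.
\item In Section \ref{rigid} we show that a small value of $E_d(f)$ forces $f$ to follow a pattern on essentially the whole interval $[y_d,N-y_d]$. Thus $f$ is a sum of functions of the first two kinds.
\end{enumerate}
Section \ref{extract} combines these steps and derives the remaining statements.

Several ingredients are classical. For degree proportional to $n$, the exponential smallness of discrete orthogonal polynomials near the ends of the grid is known from \cite{R,BKMM}. We give a short proof which is uniform in the degree. The link between discrete Chebyshev polynomials and representations of $SU(2)$ is described in \cite{NSU}, and these polynomials were applied to bounded indistinguishability in \cite{Wi}. Lemma \ref{szego} is a finite form of Szeg\H o's theorem on sequences with finitely many values \cite{Sz1}, and its proof is the classical one.

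\section{Preliminary steps}\label{prelim}

\subsection{Growth of discrete Chebyshev polynomials}
Let $p_0,\ldots,p_n$ be the orthonormal polynomials for $\langle p,q\rangle=\sum_{x=0}^np(x)q(x)$, and put $b_y=y(N-y)$ and $\lambda_k=k(k+1)$. The identities we need are collected in Appendix \ref{appa}. Truncating the orthogonal expansion of $h$, and pairing $h-q$ with $p_k$, we obtain
\begin{equation}\label{l2}
N^{-\frac12}\max_{k>d}|\langle h,p_k\rangle|\le E_d(h)\le\Big(\sum_{k>d}\langle h,p_k\rangle^2\Big)^{\frac12}.
\end{equation}

\begin{lem}\label{growth}
Let $d<k\le n$ and let $t$ be an integer with $1\le t\le y_d$. The numbers $p_k(0),p_k(1),\ldots,p_k(\lfloor y_d\rfloor)$ alternate in sign and are non-decreasing in modulus. Moreover,
\begin{equation}\label{two}
\frac{e^{\Phi(0,d)-\Phi(t,d)}}{2e\varkappa}\,|p_k(0)|\le|p_k(t-1)|\le e^{-\Phi(t,d)}\,\big|p_k(\lfloor y_d\rfloor)\big| .
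\end{equation}
\end{lem}

\begin{proof}
Let $\gamma(y)$ be the integrand of $\Phi$ in \eqref{rates}, extended by zero to $y>y_d$. It is non-increasing, and
\[
b_y\big(2+e^{\gamma(y)}+e^{-\gamma(y)}\big)=d^2,\qquad 0<y\le y_d .
\]
Put $\rho_y=-p_k(y)/p_k(y-1)$. Equation \eqref{diff} at $x=y-1$ reads
\[
b_y(1+\rho_y)+b_{y-1}\big(1+\rho_{y-1}^{-1}\big)=\lambda_k,
\]
where the second term is absent for $y=1$. We claim that $\rho_y\ge e^{\gamma(y)}$ for $1\le y\le y_d$. Indeed, $\lambda_k>d^2$ and $b_{y-1}\le b_y$, so by induction
\[
b_y(1+\rho_y)\ge d^2-b_y\big(1+e^{-\gamma(y)}\big)=b_y\big(1+e^{\gamma(y)}\big).
\]
This proves the claim and the first assertion.

Now use $\gamma(y)\ge\int_y^{y+1}\gamma$. The product of the $\rho_y$ over $t\le y\le y_d$ is at least $e^{\Phi(t,d)}$, which is the upper bound in \eqref{two}. The product over $1\le y\le t-1$ is at least $e^{\Phi(1,d)-\Phi(t,d)}$. The lower bound follows, since $\arcosh s\le\ln2s$ gives
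\begin{equation}\label{01}
0\le\Phi(0,d)-\Phi(1,d)\le\int_0^1\ln\frac{2\varkappa}{y}\,\d y=\ln(2e\varkappa).
\end{equation}
\end{proof}

\subsection{Sequences with a spectral gap}
Let $S$ be the shift on sequences indexed by $\mathbb Z$, and let $\Lambda=2-S-S^{-1}$. For $0\le\beta<2$ we call a bounded sequence $u$ \emph{$\beta$-limited} if
\[
\limsup_{j\to\infty}\|\Lambda^ju\|_\infty^{1/j}\le\beta^2 .
\]
The symbol of $\Lambda$ is $\mu(\theta)=4\sin^2\frac\theta2$. Hence a pattern $g$ is $\beta$-limited exactly when $2\sin\frac{\omega(g)}2\le\beta$.

\begin{lem}\label{szego}
For each $\beta\in(0,2)$ there are an integer $r\ge1$ and real numbers $a_{-r},\ldots,a_r$, with $|a_{\pm r}|=1$, which have the following properties.
\begin{enumerate}
\item[(i)] If $u$ is $\beta$-limited and $\|u\|_\infty\le1$, then $\big|\sum_ia_iu(x+i)\big|\le\frac14$ for all $x$.
\item[(ii)] Let $Z$ be an interval of more than $4^r$ integers. If $f$ is $\{0,1\}$-valued and $\big|\sum_ia_if(x+i)\big|<\frac12$ for all $x\in Z$, then $f$ agrees on $Z$ with a pattern of period at most $4^r$.
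\end{enumerate}
In particular, there are only finitely many $\beta$-limited patterns.
\end{lem}

\begin{proof}
A Fourier multiplier with smooth $2\pi$-periodic symbol $\phi$ has norm at most $\|\phi\|_\infty+2\|\phi'\|_\infty$ on $\ell^\infty(\mathbb Z)$. Fix $\beta<\beta_1<\beta_2<2$ and a smooth symbol $\chi$ which equals $1$ where $\mu\le\beta_1^2$ and $0$ where $\mu\ge\beta_2^2$. The multiplier $(1-\chi)\mu^{-j}$ has norm $\mathcal O(j\beta_1^{-2j})$. Apply it to $\Lambda^ju$ and let $j\to\infty$. This shows that the multiplier $\chi$ fixes every $\beta$-limited $u$.

Let $T_r$ be the Chebyshev polynomial of the first kind. The polynomial
\[
P_r(s)=2(\beta_2/2)^{2r}\,T_r\big(2s/\beta_2^2-1\big)
\]
is monic, so $P_r(\Lambda)=\sum_{|i|\le r}a_iS^i$ with $|a_{\pm r}|=1$. Since $|T_r|\le1$ and $|T_r'|\le r^2$ on $[-1,1]$, the multiplier $\chi P_r(\mu)$ has norm $\mathcal O(r^2(\beta_2/2)^{2r})$. For large $r$ this is at most $\frac14$, which proves (i).

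For (ii), consider the words $\mathbf w_x=(f(x-r),\ldots,f(x+r-1))$. If $x,x'\in Z$, then
\[
\Big|\sum_ia_i\big(f(x+i)-f(x'+i)\big)\Big|<1 .
\]
Because $|a_{\pm r}|=1$, it follows that $\mathbf w_x=\mathbf w_{x'}$ if and only if $\mathbf w_{x+1}=\mathbf w_{x'+1}$. Among $4^r+1$ consecutive words two coincide, say at distance $m\le4^r$. Induction in both directions gives $\mathbf w_x=\mathbf w_{x+m}$ whenever $x,x+m\in Z$. This proves (ii), and the choice $Z=\mathbb Z$ gives the last assertion.
\end{proof}

\section{Analysis near the end points for $t\le y_d$}\label{ends}

\begin{prop}\label{endprop}
Let $h:\{0,\ldots,n\}\to\{0,\pm1\}$ have extent $t$, with $1\le t\le y_d$. Then
\begin{equation}\label{endup}
E_d(h)\le\varkappa\,e^{-\Phi(t,d)} .
\end{equation}
For any $\delta\in(0,1)$ there exist positive constants $\varkappa_0=\varkappa_0(\delta)$ and $C=C(\delta)$ such that also
\begin{equation}\label{endlow}
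E_d(h)\ge\exp\big(-\Phi(t,d)-C\sqrt\varkappa\,\ln\varkappa\big)\qquad\forall\,\varkappa\ge\varkappa_0,\ \ d\le\delta N .
\end{equation}
\end{prop}

\subsection{The upper bound}
Let $\mathcal B=\{0,\ldots,t-1\}\cup\{n-t+1,\ldots,n\}$, a set of $2t$ points outside of which $h$ vanishes. By Lemma \ref{growth} and the symmetry \eqref{sym},
\begin{equation}\label{dom}
|p_k(x)|\le|p_k(t-1)|,\qquad x\in\mathcal B,\ \ k>d .
\end{equation}
Hence $|\langle h,p_k\rangle|\le2te^{-\Phi(t,d)}|p_k(\lfloor y_d\rfloor)|$ for $k>d$. We insert this in \eqref{l2} and use $\sum_kp_k(x)^2=1$ and $2t\le\varkappa$. The result is \eqref{endup}.

\subsection{A localizing polynomial}
In this subsection and the next, constants depend only on $\delta$, and $\varkappa_0$ is large. Then $N\ge\varkappa$ is large as well, and \eqref{turn} shows that $t/n$ stays below a constant smaller than $\frac12$.

\begin{lem}\label{mult}
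There is a real polynomial $W$ of degree $\mathcal O(\sqrt N\ln\varkappa)$ such that
\begin{equation*}
W(t-1)=1,\qquad|W(x)|\le\frac1{4t}\ \ \text{for}\ x\in\mathcal B\setminus\{t-1\},\qquad\sum_{x=0}^n|W(x)|\le e^{\mathcal O(\sqrt\varkappa\,\ln\varkappa)} .
\end{equation*}
\end{lem}

\begin{proof}
Put $m=\lceil\sqrt{n/t}\,\rceil\ge2$, write $x=n\sin^2\frac\theta2$ with $\theta\in[0,\pi]$, and consider the Fej\'er kernel
\[
V(x)=\bigg(\frac{\sin(m\theta/2)}{m\sin(\theta/2)}\bigg)^2 .
\]
It is a polynomial in $x$ of degree $m-1$. All its zeros lie in $(0,n]$, and the smallest is $x_1=n\sin^2\frac\pi m\le10t$. On $(0,n]$ we have
\begin{equation}\label{fej}
0\le V(x)\le\min\Big\{1,\frac{n}{m^2x}\Big\}\le\min\Big\{1,\frac tx\Big\}.
\end{equation}
Since $t\le\frac n2$, we have $m\le(1+2^{-1/2})\sqrt{n/t}$, and $\frac\theta2\le\frac{\pi}{2\sqrt2}\sqrt{t/n}$ for $x\le t$. Thus $\frac{m\theta}2\le1.9$ on $[0,t]$. On this interval we therefore have $V\ge(\frac{\sin1.9}{1.9})^2>0.24$ and $-V'/V\ge1/x_1$.

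Let $w(x)=V(x)/V(t-1)$ and $\zeta=\frac1{10t}$. There is a constant $c\in(0,\frac13]$ such that
\begin{equation}\label{wprop}
0\le w\le5\ \text{ on }[0,n],\qquad w\ge1+\zeta\ \text{ on }[0,t-2],\qquad w\le1-c\ \text{ on }[n-t+1,n].
\end{equation}
The first two bounds follow from the previous paragraph. For the third, if $m=2$, then $V(x)=1-x/n$ and $w\le t/(n-t)$. If $m\ge3$, then $t<\frac n4$, and \eqref{fej} gives $V\le\frac4{27}$ and $w<\frac23$.

Define
\[
s(w)=\tfrac1{10}(w-1+c)(1+\zeta-w),\qquad W(x)=w(x)^2\ \frac{T_\ell\big(1+s(w(x))\big)}{T_\ell\big(1+s(1)\big)} .
\]
Here $s(1)=\frac{c}{100t}$, and $T_\ell(1+s)\ge\frac12(1+\sqrt{2s}\,)^\ell$ for $s\ge0$. We can therefore choose $\ell=\mathcal O(\sqrt t\,\ln2t)$ so that the denominator is at least $100t$.

For $w\in[0,5]$ we have $-1\le1+s(w)\le2$, and $1+s(w)\le1$ unless $1-c<w<1+\zeta$. By \eqref{wprop}, $|W|\le\frac{25}{100t}$ on $\mathcal B\setminus\{t-1\}$. By \eqref{fej},
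\[
\sum_{x=0}^n|W(x)|\le25\cdot4^\ell\,(2t+1).
\]
Finally, $\deg W\le(2\ell+2)m=\mathcal O(\sqrt n\,\ln2t)$. Since $2t\le\varkappa$, the lemma follows.
\end{proof}

\subsection{The lower bound}
After the reflection $x\mapsto n-x$, if necessary, we have $|h(t-1)|=1$. Let $K$ consist of the first $\lceil\sqrt N\rceil$ integers larger than $d+\deg W$. For $k\in K$,
\begin{equation}\label{krange}
k+1\le d+\mathcal O(\sqrt N\ln\varkappa)=d\Big(1+\mathcal O\big(\varkappa^{-\frac12}\ln\varkappa\big)\Big)\le\frac{1+\delta}2N .
\end{equation}
For each $x$, the mean of $|p_k(x)|$ over $k\in K$ is at most $N^{-1/4}$, by \eqref{sym} and the Cauchy-Schwarz inequality. So we may fix $k\in K$ with
\[
\sum_x|W(x)p_k(x)|\le N^{-\frac14}\sum_x|W(x)| .
\]
Let $q$ be a best approximation to $h$ of degree at most $d$. Then $qW$ is orthogonal to $p_k$, and \eqref{dom} and Lemma \ref{mult} give
\begin{equation}\label{pair}
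\tfrac12|p_k(t-1)|\le|\langle hW,p_k\rangle|=|\langle(h-q)W,p_k\rangle|\le E_d(h)\,N^{-\frac14}e^{\mathcal O(\sqrt\varkappa\,\ln\varkappa)} .
\end{equation}
On the other hand, by \eqref{zero}, \eqref{Phi0} and \eqref{krange},
\[
|p_k(0)|\ge\sqrt{d/N}\,e^{-\Phi(0,k+1)}\ge N^{-\frac14}e^{-\Phi(0,d)-\mathcal O(\sqrt\varkappa\,\ln\varkappa)} .
\]
Combining this with \eqref{two} and \eqref{pair} proves \eqref{endlow}, and with it Proposition \ref{endprop}.

\subsection{Thresholds - proof of Theorem \ref{poly}}
The function $h=1-\THR_t$ has extent $t$, so the upper bound follows from \eqref{endup}. For the lower bound take $k=d+1$ and sum \eqref{diff} over $x<t$. This gives
\[
\lambda_k\langle h,p_k\rangle=b_t\big(p_k(t-1)-p_k(t)\big).
\]
The two values of $p_k$ have opposite signs, and $b_t/\lambda_k\ge1/N$. Hence $E_d(h)\ge N^{-3/2}|p_k(t-1)|$ by \eqref{l2}. In \eqref{zero} the terms with $j\le d-1$ add up to at most $\Phi(0,d)$, and each of the other two is at most $\frac12\ln2N$. Thus $|p_k(0)|\ge\frac12N^{-3/2}e^{-\Phi(0,d)}$. Now \eqref{two} and $\varkappa\le N$ complete the proof.\qed

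\section{Analysis of patterns for $d>N\sin\frac\omega2$}\label{periodic}

\begin{prop}\label{perprop}
Let $g$ be a fixed non-constant pattern and $\omega=\omega(g)$. If $n\to\infty$ and $d/N\to\delta\in(\sin\frac\omega2,1)$, then
\[
-\ln E_d(g)=\Psi(\omega,d)+\mathcal O(\ln N).
\]
\end{prop}

\subsection{A differential equation}
For $1\le k\le n$ put
\[
F_k(\varphi)=\sum_{x=0}^np_k(x)e^{2\im\varphi(x-n/2)},\qquad 0\le\varphi\le\tfrac\pi2 .
\]
By \eqref{sym}, $F_k$ is real for even $k$ and purely imaginary for odd $k$. It vanishes at $0$ to order exactly $k$. We have $|F_k|\le\sqrt N$, and $\max|F_k|\ge1$ by Parseval's identity.

Let $Y$ be $\sin\varphi\,F_k(\varphi)$ multiplied by the unimodular constant which makes it positive for small $\varphi>0$. Extend $p_k$ by zero outside the grid. The sum of $(p_k(y)-p_k(y-1))e^{2\im\varphi(y-N/2)}$ over $y$ equals $-2\im\sin\varphi\,F_k(\varphi)$. On such sums, multiplication by $b_y=\frac{N^2}4-(y-\frac N2)^2$ acts as $\frac14(N^2+\partial_\varphi^2)$. Therefore \eqref{diff} becomes
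\begin{equation}\label{ode}
Y''=UY,\qquad U(\varphi)=\frac{\lambda_k}{\sin^2\varphi}-N^2 .
\end{equation}
The function $U$ is strictly decreasing and has one zero $\varphi_k\in(0,\frac\pi2)$.

\begin{lem}\label{wkb}
Fix $\varphi_*\in(0,\frac\pi2)$. There is a constant $C=C(\varphi_*)$ such that, whenever $\varphi_*<\varphi_k$,
\[
C^{-1}N^{-1}\le|F_k(\varphi_*)|\ e^{\Psi(2\varphi_*,\sqrt{\lambda_k}\,)}\le C\sqrt N .
\]
\end{lem}

\begin{proof}
The exponent equals $\int_{\varphi_*}^{\varphi_k}\sqrt U$. On $(0,\varphi_k]$ the function $Y$ is positive, increasing and convex. We claim that on this interval
\begin{equation}\label{ric}
\sqrt U\le Y'/Y\le(k+1)\cot\varphi .
\end{equation}
The first inequality is strict near $0$, where $Y'/Y\sim(k+1)/\varphi$. At a first point of equality in $(0,\varphi_k)$ we would have $(Y'/Y)'=U-(Y'/Y)^2=0>(\sqrt U)'$, which is impossible. For the second inequality let $Y_0=\sin^{k+1}\varphi$. The Wronskian $Y'Y_0-YY_0'$ vanishes at $0$, and its derivative is $((k+1)^2-N^2)YY_0\le0$. This proves \eqref{ric}.

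Integrating the first inequality in \eqref{ric} and using $Y(\varphi_k)\le\sqrt N$ gives the upper bound of the lemma.

For the lower bound define the continuous function
\[
G=(1+U)Y^2+Y'^2\ \text{ on }[\varphi_*,\varphi_k],\qquad G=Y^2+\frac{Y'^2}{1-U}\ \text{ on }[\varphi_k,\tfrac\pi2].
\]
By \eqref{ode} and $U'\le0$, on the first interval $G'\le2(1+2U)|YY'|\le2(1+\sqrt U)G$. On the second, $G'\le2|YY'|/(1-U)\le G$. Also $G(\varphi_*)\le CN^2Y(\varphi_*)^2$ by \eqref{ric}. Since $Y^2\le G$, we obtain
\[
|F_k(\varphi)|\le CN\,Y(\varphi_*)\exp\int_{\varphi_*}^{\varphi_k}\sqrt U,\qquad\varphi_*\le\varphi\le\tfrac\pi2 .
\]
The same bound holds for $\varphi<\varphi_*$, because there $Y(\varphi)\le Y(\varphi_*)\varphi/\varphi_*$ by convexity. It remains to use $\max|F_k|\ge1$.
\end{proof}

\subsection{Proof of Proposition \ref{perprop}}
Since $\omega<\pi$, we can write
\[
g(x)=A_0+\sum_{j=1}^JA_j\cos\big(\omega_j(x-\tfrac n2)+\vartheta_j\big),\qquad0<\omega_1<\cdots<\omega_J=\omega .
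\]
The amplitudes $A_1,\ldots,A_J$ are positive and fixed, and only the phases depend on $n$. For $k\ge1$,
\begin{equation}\label{coef}
\langle g,p_k\rangle=\sum_{j=1}^JA_j\,\Re\big(e^{\im\vartheta_j}F_k(\omega_j/2)\big).
\end{equation}
For large $n$ and all $k>d$, Lemma \ref{wkb} bounds the $j$th term by $C\sqrt Ne^{-\Psi(\omega_j,d)}$. So \eqref{l2} gives $E_d(g)\le CNe^{-\Psi(\omega,d)}$.

One of $|\cos\vartheta_J|$ and $|\sin\vartheta_J|$ is at least $2^{-1/2}$. Hence, for one of the two integers $k\in(d,d+2]$, the last term of \eqref{coef} has modulus at least $2^{-1/2}A_J|F_k(\omega/2)|$. By Lemma \ref{wkb} and \eqref{der}, this is at least $C^{-1}N^{-1}e^{-\Psi(\omega,d)}$. The other terms are exponentially smaller, since $\Psi(\omega_j,d)-\Psi(\omega,d)$ is at least a positive multiple of $N$ for $j<J$. The lower bound now follows from \eqref{l2}.\qed

\section{Appearance of patterns between the turning points}\label{rigid}

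\subsection{A local Bernstein inequality}
A polynomial which is bounded on the grid may be very large between the grid points. We therefore apply Bernstein's inequality to a matrix built from its grid values.

\begin{lem}\label{local}
Let $n\to\infty$ along a sequence, and let $q_n$ be real polynomials of degree at most $d_n$ with $|q_n|\le2$ on $\{0,\ldots,n\}$. Let $x_n$ be integers such that
\[
\min\{x_n,n-x_n\}\to\infty,\qquad\limsup\frac{d_n}{\sqrt{x_n(n-x_n)}}\le\beta<2 .
\]
If $q_n(x_n+x)\to u(x)$ for every $x\in\mathbb Z$, then $u$ is $\beta$-limited.
\end{lem}

\begin{proof}
On $\mathbb C^N$, with basis $e_0,\ldots,e_n$, define the spin matrices
\[
Xe_x=(x-\tfrac n2)e_x,\qquad Ae_x=\sqrt{b_{x+1}}\,e_{x+1},\qquad H=\tfrac12(A+A^*).
\]
We have $[X,A]=A$, and $[A,A^*]=2X$ because $b_x-b_{x+1}=2x-n$. Thus $[H,[H,X]]=X$, and
\[
e^{\im\theta H}Xe^{-\im\theta H}=X\cos\theta+\im[H,X]\sin\theta .
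\]
Let $Q=q_n(X+\frac n2)$. Then $e^{\im\theta H}Qe^{-\im\theta H}$ is a trigonometric polynomial of degree at most $d_n$, with operator norm at most $2$. Bernstein's inequality states that $\|P'\|_\infty\le d\|P\|_\infty$ for a trigonometric polynomial $P$ of degree at most $d$. Applying it $2j$ times to a diagonal entry, and writing $\ad_H=[H,\cdot\,]$, we get
\begin{equation}\label{bern}
\big|(\ad_H^{2j}Q)_{yy}\big|\le2d_n^{2j},\qquad0\le y\le n .
\end{equation}

Fix $x$ and $j$, take $y=x_n+x$, and divide \eqref{bern} by $(x_n(n-x_n))^j$. Only entries of $H$ and $Q$ within distance $2j$ of $y$ are involved, and $b_{x_n+i}\sim x_n(n-x_n)$ for fixed $i$. In the limit, therefore, the diagonal entries of
\[
4^{-j}\big(\ad_S+\ad_{S^{-1}}\big)^{2j}M_u
\]
are bounded by $2\beta^{2j}$, where $M_u$ is multiplication by $u$ on $\ell^2(\mathbb Z)$. The maps $\ad_S$ and $\ad_{S^{-1}}$ commute, and only the middle term of the binomial expansion contributes to the diagonal. Since $\ad_S\ad_{S^{-1}}M_u=M_{\Lambda u}$ and $4^{-j}\binom{2j}j\ge\frac1{2j+1}$, we conclude that $\|\Lambda^ju\|_\infty\le2(2j+1)\beta^{2j}$.
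\end{proof}

\subsection{Periodicity}

\begin{prop}\label{rigprop}
Fix $\delta,\eta>0$ with $(1+\eta)\delta<1$. Let $n\to\infty$ along a sequence, with $f=f_n$ taking values in $\{0,1\}$, with $0<d=d_n\le\delta N$, and with $E_d(f)\to0$. Then there are a fixed pattern $g$ and a subsequence along which
\begin{enumerate}
\item[(i)] $d/N$ converges to a limit $\delta_0\ge\sin\frac{\omega(g)}2$;
\item[(ii)] the extent $t(f-g)$ is either bounded or at most $y_{(1+\eta)d}$.
\end{enumerate}
\end{prop}

\begin{proof}
We may assume that $d/N\to\delta_0$. Take $r$ and $a_i$ from Lemma \ref{szego} for $\beta=2/(1+\frac\eta2)$. For an integer $L\ge r$ let
\[
Z=\Big\{x\in\mathbb Z:\ L\le x\le n-L,\ \ \beta\sqrt{x(n-x)}\ge d\Big\}.
\]
This is an interval, symmetric about $\frac n2$. Its length is of order $n$, because $\beta>2\delta$.

We claim that for some $L$ and all large $n$,
\begin{equation}\label{rec}
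\Big|\sum_ia_if(x+i)\Big|<\frac12\qquad\forall\,x\in Z .
\end{equation}
Otherwise there are, along a subsequence, points $x_n$ at which the inequality fails, with $\min\{x_n,n-x_n\}\to\infty$ and $\beta\sqrt{x_n(n-x_n)}\ge d$. Along a further subsequence $f(x_n+\cdot)$ converges pointwise to some $u:\mathbb Z\to\{0,1\}$. Since $E_d(f)\to0$, the shifted best approximations have the same limit. By Lemma \ref{local}, $u$ is $\beta$-limited. But $|\sum_ia_iu(i)|\ge\frac12$, contrary to Lemma \ref{szego}(i). This proves \eqref{rec}.

By Lemma \ref{szego}(ii), $f$ agrees on $Z$ with a pattern of period at most $4^r$. Along a subsequence this pattern is a fixed $g$. Apply Lemma \ref{local} to the best approximations, with $x_n$ a multiple of the period at bounded distance from $\frac n2$. It shows that $g$ is $2\delta_0$-limited, which is (i).

Finally, $t(f-g)\le z$, where $z=\min Z$. Along a subsequence $z$ is bounded or tends to infinity. In the second case $\beta\sqrt{(z-1)(n-z+1)}<d$. Hence $2\sqrt{z(N-z)}\le(1+\eta)d$ for large $n$, which is (ii).
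\end{proof}

\section{Extraction of asymptotics - proofs of Theorems \ref{main} and \ref{err}}\label{extract}

Fix $\eta>0$ and a sequence of triples $(n,f,v)$ with $n,v\to\infty$ and $f$ non-constant. Write $D=D(f,v)$. To prove Theorem \ref{main}, it is enough to find a subsequence along which
\[
(1+\eta)^{-3}D\le\deg_\varepsilon(f)\le(1+\eta)^2D .
\]
We pass to subsequences without changing the notation.

\subsection{The upper bound on the degree}
Since $\deg_\varepsilon(f)\le n$, we may assume that $(1+\eta)^2D<N$. Put $d=(1+\eta)D$. By \eqref{D} there is a pattern $g$ for which the minimum in \eqref{I}, taken at $D$, is at least $v$. Let $h=f-g$, $t=t(h)$ and $\omega=\omega(g)$.

Suppose $h\ne0$. Then $\Phi(t,D)\ge v$, so $t<y_D$, and $D^2/N\ge v\to\infty$ by \eqref{Phi0}. By \eqref{endup} and \eqref{incr}, eventually
\[
E_d(h)\le\frac{d^2}N\exp\Big(-v-\frac{\eta^2D^2}{2N}\Big)\le\frac\varepsilon2 .
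\]

Suppose $g$ is not constant. Then $\Psi(\omega,D)\ge v$, so $\sin\frac\omega2<D/N<(1+\eta)^{-2}$. By Lemma \ref{szego} we may assume that $g$ is fixed, and we may assume that $D/N$ converges. By \eqref{der}, $\Psi(\omega,d)-\Psi(\omega,D)$ is at least a positive multiple of $N$. Proposition \ref{perprop} then gives $E_d(g)\le\frac\varepsilon2$ eventually.

If $h=0$ or $g$ is constant, the corresponding error vanishes. In every case $E_d(f)\le\varepsilon$, as required.

\subsection{The lower bound on the degree}
Now let $d=\deg_\varepsilon(f)\ge1$. Since $D\le N$, we may assume that $(1+\eta)^3d<N$. Put $d_1=(1+\eta)d$ and $d_2=(1+\eta)^2d$. We shall show that $I(f,d_2)\ge v$, which gives $D\le d_2$.

Take $g$ and $\delta_0$ from Proposition \ref{rigprop}, and let $h=f-g$, $t=t(h)$ and $\omega=\omega(g)$. We may assume that $t$ is constant or tends to infinity. We first check that
\begin{equation}\label{range}
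d^2/N\to\infty,\qquad t\le y_{d_1}\ \text{ eventually}.
\end{equation}
If $t\to\infty$, both statements follow from Proposition \ref{rigprop}(ii) and \eqref{turn}. If $t$ is constant, the second follows from the first. The first is clear when $g$ is not constant, since then $\delta_0>0$. There remains the case where $g$ is constant and $t\ge1$ is fixed. Suppose that $d^2/N$ is bounded along a subsequence, and define $d'$ by $d'^2/N=\sqrt{\min\{v,N\}}$. Eventually $d\le d'\le\frac N2$ and $t\le y_{d'}$. Then \eqref{endlow} and \eqref{Phi0} give $v\le-\ln E_{d'}(h)=\mathcal O(\sqrt v\,)$, which is impossible. This proves \eqref{range}.

We distinguish three cases.

\smallskip
\emph{The pattern $g$ is constant.} By \eqref{endlow} and \eqref{incr}, eventually
\[
v\le-\ln E_{d_1}(h)\le\Phi(t,d_1)+o(d^2/N)\le\Phi(t,d_2).
\]

\emph{The function $h$ vanishes.} Here $d_1/N\to(1+\eta)\delta_0>\sin\frac\omega2>0$. By Proposition \ref{perprop} and \eqref{der}, eventually
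\[
v\le-\ln E_{d_1}(g)=\Psi(\omega,d_1)+o(N)\le\Psi(\omega,d_2).
\]

\emph{Both parts are present.} We must exclude cancellation between $g$ and $h$. Assume that $t/N\to\alpha$, and let $\phi$ and $\psi$ denote the functions \eqref{rates} with $N$ replaced by $1$. Consider the interval $(1+\eta)\delta_0<\delta<(1+\eta)^2\delta_0$. By \eqref{der}, both $\phi(\alpha,\delta)$ and $\psi(\omega,\delta)$ are strictly increasing on it, and their derivatives agree only if $1-2\alpha=\delta\cot\frac\omega2$. So we can choose $\delta$ in this interval with $\phi(\alpha,\delta)\ne\psi(\omega,\delta)$. By Propositions \ref{endprop} and \ref{perprop},
\[
E_{\delta N}(h)=e^{-N\phi(\alpha,\delta)+o(N)},\qquad E_{\delta N}(g)=e^{-N\psi(\omega,\delta)+o(N)} .
\]
One of these errors is exponentially smaller than the other, and $\varepsilon\ge E_{\delta N}(f)\ge|E_{\delta N}(g)-E_{\delta N}(h)|$. Hence, eventually,
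\[
v\le N\min\{\phi(\alpha,\delta),\psi(\omega,\delta)\}+o(N)\le\min\{\Phi(t,d_2),\Psi(\omega,d_2)\}.
\]
In all three cases $I(f,d_2)\ge v$. This completes the proof of Theorem \ref{main}.\qed

\subsection{Proof of Theorem \ref{err}}
Choose $\eta'\in(0,1)$ with $(1+\eta')\delta\le\frac{1+\delta}2$. By Theorem \ref{main}, the ratio $\deg_\varepsilon(f)/D(f,v)$ lies between $(1+\eta')^{-1}$ and $1+\eta'$ for $n\ge n_0$ and $v\ge v_0$. Let $d\le\delta N$ and $v\ge v_0$. If $E_d(f)\le e^{-v}$, then $D(f,v)\le(1+\eta')d<N$, so $v\le I(f,(1+\eta')d)$. If $v\le I(f,d/(1+\eta'))$, then $E_d(f)\le e^{-v}$. As $E_d(f)\le1$, these two implications give
\[
I\Big(f,\frac d{1+\eta'}\Big)-v_0\le-\ln E_d(f)\le I\big(f,(1+\eta')d\big)+v_0 .
\]

For $s\le\frac{1+\delta}2N$, the patterns which contribute to $I(f,s)$ belong to a finite list depending only on $\delta$. By \eqref{der}, the corresponding functions $\Phi(t,s)$ and $\Psi(\omega,s)$ have derivative $\mathcal O(s/N)$ in $s$, with a constant depending only on $\delta$. For $\Psi$ we use here that it vanishes unless $s/N>\sin\frac\omega2$. Both values of $I$ in the last display therefore equal $I(f,d)+\mathcal O(\eta'\varkappa)$. It remains to take $\eta'$ small.\qed

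\subsection{Proofs of Corollaries \ref{first}, \ref{thr} and \ref{ie}}
Fix $\delta<1$ and let $d\le\delta N$. A contributing pattern other than $1$ differs from $\THR_t$ at a point within bounded distance of $\frac n2$, because $\THR_t(x)=1$ for $x\ge\frac N2$. Likewise, a contributing pattern other than $\MOD_m$ differs from $\MOD_m$ at such a point. For large $n$ the extent of the difference exceeds $y_d$. Hence
\[
I(\THR_t,d)=\Phi(t,d),\qquad I(\MOD_m,d)=\Psi\Big(\frac{2\pi}m\Big\lfloor\frac m2\Big\rfloor,d\Big).
\]
Since $\delta$ is arbitrary, we may use these formulas in \eqref{D} at the cost of a factor $1+o(1)$. For $v=o(n)$ the second one gives $D(\MOD_m,v)\sim N\sin(\frac\pi m\lfloor\frac m2\rfloor)$, as stated in Corollary \ref{first}.

For thresholds put $d_0=2\sqrt{t(N-t)}$. By \eqref{incr}, the value of \eqref{D} computed with $\Phi$ lies between $d_0$ and $d_0+\sqrt{2Nv}$. This proves the first part of Corollary \ref{thr}. If $t+v=o(n)$, that value is $o(N)$. For $d=d_0\cosh\vartheta=o(N)$, formula \eqref{der} gives
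\[
\Phi(t,d)\sim\frac1N\int_{d_0}^d\sqrt{s^2-d_0^2}\ \d s\sim t\,(\sinh2\vartheta-2\vartheta).
\]
Multiplying $d$ by $1+\eta$ multiplies the integral by at least $(1+\eta)^2$. So the relation can be inverted, which proves the second part. For $t=1$ we get $e^{2\vartheta}\sim2v$, and hence the formula for $\OR$.

For Corollary \ref{ie} we recall why $\Delta(n,d)=2E_d(\OR)$, cf.\ \cite{S1}. If two families of events have the same intersection probabilities up to order $d$, then the numbers of events which occur have the same moments up to order $d$. Conversely, any two laws on $\{0,\ldots,n\}$ with the same moments up to order $d$ come from two such families, which can be taken exchangeable. The differences of such laws are exactly the vectors of $\ell^1$-norm at most $2$ which are orthogonal to all polynomials of degree at most $d$. The identity follows by duality.

Now $-\ln E_d(\OR)=\Phi(1,d)+o(\varkappa)$, by Proposition \ref{endprop} for $d\le\frac N2$ and by Theorem \ref{poly} for $d>\frac N2$. Corollary \ref{ie} follows from \eqref{01} and \eqref{Phi0}.\qed

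\appendix

\section{Discrete Chebyshev polynomials}\label{appa}
The following identities are classical, see \cite[\S2.8]{Sz2} and \cite{NSU}. With $b_y=y(N-y)$ and $\lambda_k=k(k+1)$,
\begin{equation}\label{diff}
b_{x+1}\big(p_k(x)-p_k(x+1)\big)+b_x\big(p_k(x)-p_k(x-1)\big)=\lambda_kp_k(x),\qquad0\le x\le n .
\end{equation}
Indeed, since $b_0=b_N=0$, the operator on the left is symmetric, and it maps $x^k$ to $\lambda_kx^k$ plus terms of lower degree. The symmetry of the grid and the orthogonality of the matrix $(p_k(x))$ give
\begin{equation}\label{sym}
p_k(n-x)=(-1)^kp_k(x),\qquad\sum_{k=0}^np_k(x)^2=1 .
\end{equation}
Up to a factor, $p_k$ is the $k$th forward difference of $k!\binom xk\binom{x-N}k$. This difference has the value $(-1)^k\prod_{j=1}^k(N-j)$ at $0$, and its squared norm is $\frac N{2k+1}\prod_{j=1}^k(N^2-j^2)$. Thus
\begin{equation}\label{zero}
|p_k(0)|=\sqrt{\frac{2k+1}N}\ \exp\bigg(-\sum_{j=1}^k\artanh\frac jN\bigg).
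\end{equation}

\section{Evaluation of the rate functions}\label{appb}
The functions in \eqref{rates} are continuous for $t\ge0$ and $\omega>0$, and homogeneous of degree one in $(t,d,N)$. Let $d<N$, $0\le t\le y_d$ and $0<N\sin\frac\omega2\le d$, and put
\[
R=\sqrt{N^2-d^2},\qquad z=N-2t,\qquad\sigma=\sqrt{z^2-R^2}=\sqrt{d^2-4t(N-t)} .
\]
Both integrands vanish at the upper limit. Differentiating in $d$ and substituting $u=N-2y$ and $u=d\cot\varphi$, respectively, leads in both cases to $\int\d u/\sqrt{u^2-R^2}$. Hence
\begin{equation}\label{der}
\frac{\partial\Phi}{\partial d}=\arcosh\frac zR=\artanh\frac\sigma z,\qquad\frac{\partial\Psi}{\partial d}=\arcosh\frac{d\cot\frac\omega2}R .
\end{equation}
In particular, $\sigma/N\le\partial\Phi/\partial d\le\artanh(d/N)$. The first of these inequalities gives
\begin{equation}\label{incr}
\Phi(t,d')-\Phi(t,d)\ge\frac{(d'-d)^2}{2N},\qquad t\le y_d,\ \ d\le d'\le N .
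\end{equation}
The second is an equality for $t=0$, so
\begin{equation}\label{Phi0}
\begin{gathered}
\Phi(0,d)=\int_0^d\artanh\frac sN\,\d s=\frac{N+d}2\ln\Big(1+\frac dN\Big)+\frac{N-d}2\ln\Big(1-\frac dN\Big),\\
\Phi(t,d)\le\Phi(0,d),\qquad\frac\varkappa2\le\Phi(0,d)\le\varkappa .
\end{gathered}
\end{equation}
For $t>0$, differentiation in $z$ and in $\omega$ verifies the closed forms
\begin{align*}
\Phi(t,d)&=z\artanh\frac\sigma d+d\artanh\frac\sigma z-N\artanh\frac{N\sigma}{dz},\\
\Psi(\omega,d)&=d\arcosh\frac{d\cot\frac\omega2}R-N\arcosh\frac{N\cos\frac\omega2}R .
\end{align*}

\end{document}
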